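\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Heisenberg scaling of squeezing in quantum state atomic force microscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The van der Waals force between a tip and a sample can squeeze the motion of a force probe, but its anharmonicity also limits the squeezing. We determine what the full potential allows when the only control is the sample position. Let $\sqrt h$ be the oscillator length in units of the pull-in gap. Squeezing in the inverted part of the potential stalls at a relative variance of order $h^{1/3}$. We prove that moving the sample can cancel the anharmonic distortion to any order. This gives a variance $h^{1-\epsilon}$, for any $\epsilon>0$, in a time logarithmic in $1/h$. Lower bounds valid for every sample motion show that the squeezing rate, the dependence on heating, and the limiting exponent are optimal.
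\end{abstract}
\maketitle

\section{Introduction}

Mechanical probes can now be prepared with fluctuations below the zero-point level, and such states improve the detection of small impulses. A levitated librator was recently squeezed by $11$~dB in an inverted potential~\cite{kremer}. As isolation improves, squeezed states extend far enough to feel the anharmonicity of the force that produces them. The problem is acute for surface forces, which vary over very short distances.

Passian and Siopsis~\cite{ps} proposed quantum state atomic force microscopy (QAFM), in which the van der Waals force does the squeezing. A sudden approach to the sample lowers the probe frequency from $\omega_1$ to $\Omega$, and they found the squeezing parameter $e^{2r}=\omega_1/\Omega$. This result keeps only the quadratic part of the potential. It diverges at pull-in, $\Omega\to0$, where the neglected cubic term dominates. It therefore leaves open how much squeezing the force can produce, and how quickly.

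Here we answer both questions for the same single-mode probe, without truncating the potential. Let $V_*(T)$ be the least quadrature variance, relative to the vacuum, that a motion of the sample can produce within a time $T$. We prove that for every $\epsilon>0$,
\begin{equation}\label{main}
c\Big[e^{-2\lambda_*T}+\Gamma+\frac{h}{(1+T)^2}\Big]\le V_*(T)\le C_\epsilon\Big[e^{-2\lambda_*T}+\Gamma+h^{1-\epsilon}\Big].
\end{equation}
The rate $\lambda_*$ is explicit, $\Gamma$ is the heating rate, and $h$ is Planck's constant in the units set by the force. The value $V\sim h$ is the Heisenberg limit for a state as wide as the gap. The upper bound comes from a closing motion of the sample that straightens the squeezed state to any prescribed order.

Section~\ref{sec:model} sets up the model. In section~\ref{sec:dyn} we study the classical dynamics and construct the correcting motions. Section~\ref{sec:q} contains the quantum estimates, the proof of Eq.~\eqref{main}, and a comparison with earlier work. We conclude in section~\ref{sec:conc}.

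\section{Probe-sample interaction and control model}\label{sec:model}

As in Ref.~\cite{ps}, we retain the fundamental flexural mode. Let $x$ be the tip deflection and $m_e$ the effective mass, one quarter of the beam mass. If $z$ is the distance from the sample to the undeflected tip, the van der Waals energy is $-\alpha/(z+x)$. The force gradient equals the spring constant at the pull-in gap $d_p$. We measure time in units of $1/\omega_1$ and length in units of $d_p$, so that $[x,p]=ih$ with
\begin{equation}
d_p=\Big(\frac{2\alpha}{m_e\omega_1^2}\Big)^{1/3},\qquad h=\frac{\hbar}{m_e\omega_1d_p^2}.
\end{equation}
The state evolves according to
\begin{equation}\label{master}
\dot\rho=-\frac ih[H,\rho]-\frac{\Gamma}{h}[x,[x,\rho]],\qquad H=\frac{p^2+x^2}{2}+U(z(t)+x).
\end{equation}
The second term is momentum diffusion, which adds $\Gamma$ phonons per unit time. Friction, whose rate is smaller by the bath occupation number, is not included. We take $0<h\le1$ and $0\le\Gamma\le1$.

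The potential is $U(d)=-1/(2d)$ for all gaps above a contact distance $d_c$. Below $d_c$ we allow any smooth continuation whose force is constant at sufficiently large indentation. An example is the Derjaguin--Muller--Toporov force~\cite{dmt} with its corner rounded and its repulsion capped. The local stiffness is
\begin{equation}
k(d)=1+U''(d),\qquad k(d)=1-d^{-3}\quad(d>d_c).
\end{equation}
Let $k_-$ and $k_+$ be its minimum and maximum, including the retracted position $d=\infty$. Then $k_-<1\le k_+$. Put $L=\max|k_\pm|$ and $F=\sup U'-\inf U'<\infty$.

A \emph{protocol} is a piecewise continuous function $z(t)$, with $z=\infty$ allowed. The initial state is Gaussian with covariance $h\Sigma_0$, where $\Sigma_0$ is fixed. This covers the ground state and thermal states. The figure of merit is
\begin{equation}
V=\frac2h\min_\theta\Var(x\cos\theta+p\sin\theta),
\end{equation}
which equals one in the ground state of the free probe. Positive constants $c,C$ may depend on $U$, on $\Sigma_0$, and on any fixed protocol and order under discussion. They never depend on $h$, $\Gamma$ or $T$.

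Let $\bar x(t)$ be the classical trajectory starting at the mean of the initial state, and let $d=z+\bar x$. Displacing the state along this trajectory changes neither $V$ nor the diffusion term. In the displaced frame, with $y=x-\bar x$,
\begin{equation}\label{W}
H=\frac{p^2}{2}+W(t,y),\qquad W=\frac{y^2}{2}+U(d+y)-U(d)-U'(d)\,y .
\end{equation}
Any function $d(t)$ can be realized: solve $\ddot{\bar x}+\bar x=-U'(d)$ and set $z=d-\bar x$. We therefore regard $d(t)$ as the control. For every protocol,
\begin{equation}\label{sector}
k_-\le W'(y)/y\le k_+,\qquad |W''|\le L,\qquad |W'(y)-y|\le F,
\end{equation}
and all higher derivatives of $W$ are uniformly bounded. Outside contact,
\begin{equation}\label{Wex}
W=\frac{y^2}{2}-\frac{y^2}{2d^2(d+y)} .
\end{equation}

\section{The dynamics of the pumped probe}\label{sec:dyn}

Write $\zeta=(y,p)$ and $X=(p,-W')$, and let $\cD=\partial_t+X\cdot\nabla$ be the derivative along classical trajectories. A \emph{pump} is a periodic gap $d(t)$ for which $\ddot y=-k(d(t))y$ has a positive Floquet exponent $\lambda$. We choose its period so that the multipliers are positive. A constant gap with $k<0$ is a special case.

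\emph{The fastest pump.} Let $\mu=\sqrt{\max(0,-k_-)}$. For $\lambda>\mu$ define
\begin{equation}\label{Delta}
t_-=\int_\lambda^\infty\frac{dw}{w^2+k_-},\qquad t_+=\int_{-\infty}^{\lambda}\frac{dw}{w^2+k_+},\qquad
\Delta(\lambda)=\frac12\ln\frac{\lambda^2+k_+}{\lambda^2+k_-}-\lambda(t_-+t_+).
\end{equation}
One finds $\Delta'=-(t_-+t_+)<0$, and $\Delta\to-\infty$ as $\lambda\to\infty$. If $\Delta(\mu^+)>0$, as is always the case for $k_-\ge0$, let $\lambda_*$ be the root of $\Delta$. If $\Delta(\mu^+)<0$, let $\lambda_*=\mu$. We exclude throughout the single ratio $k_-/k_+\approx-0.09$ at which $\Delta(\mu^+)=0$. As an example, $k_-=0$ and $k_+=1$ give $\lambda_*\approx0.24$.

There is a pump with exponent $\lambda_*$. In the second case, hold the gap at stiffness $k_-$. In the first case, alternate between $k_-$ for a time $t_-$ and $k_+$ for a time $t_+$. The slope $w=p/y$ obeys $\dot w=-(w^2+k)$, so a solution starting at $y=0$ reaches $w=\lambda_*$ at the switch and then returns to $y=0$. By energy conservation on each piece, $|p|$ gains the factor $[(\lambda_*^2+k_+)/(\lambda_*^2+k_-)]^{1/2}=e^{\lambda_*(t_-+t_+)}$.

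No protocol expands faster, even at large amplitude. To show this we build an extremal function of Barabanov type~\cite{barabanov},
\begin{equation}
v=|y|e^{f(p/y)},\qquad f'(w)=\frac{w-\lambda_*}{w^2+k_\pm},
\end{equation}
with $k_+$ for $w<\lambda_*$ and $k_-$ for $w>\lambda_*$. With $\kappa=W'(y)/y\in[k_-,k_+]$,
\begin{equation}\label{barab}
\cD v/v=w-f'(w)(w^2+\kappa)\le\lambda_* .
\end{equation}
In the first case $f'$ is Lipschitz, and its principal-value integral over the line is $\Delta(\lambda_*)=0$. Hence $v$ extends continuously and positively across $y=0$. In the variable $s=y/p$, the derivative of $\ln(v/|p|)$ is $(\lambda_*+k_\pm s)/(1+k_\pm s^2)$, which is also Lipschitz across $s=0$. Thus $v$ is comparable to $|\zeta|$, and $v^2$ has bounded second derivatives.

In the second case $f'$ jumps at $w=\mu$, and its integral $\Delta(\mu^+)$ is negative. We remove the jump on a short interval to the left of $\mu$, keeping $f'$ between $(w-\mu)/(w^2+k_+)$ and $1/(w+\mu)$. Equation~\eqref{barab} holds at both extremes and is linear in $f'$, so it is preserved. We then add a smooth nonnegative bump in $w>\mu$ to make the integral vanish. This also preserves Eq.~\eqref{barab}, and $v$ has the same properties as before.

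\emph{Aberrations.} Consider a whole number of periods of a pump, followed by a fixed \emph{tail} protocol, with total duration $T$. Let $e^{\pm\lambda t}\mathbf e_\pm(t)$ be the Floquet solutions of the linearized motion, continued through the tail, with $\det(\mathbf e_+,\mathbf e_-)=1$. The vectors $\mathbf e_\pm$ are bounded independently of the number of periods. In the canonical coordinates defined by $\zeta=\xi\mathbf e_++\eta\mathbf e_-$,
\begin{equation}\label{floq}
\cD\xi=\lambda\xi+f_1,\qquad \cD\eta=-\lambda\eta+f_2,
\end{equation}
where $f_1$ and $f_2$ are bounded multiples of $W'(y)-k(d)y=O(y^2)$.

The state stretches along the unstable curve of this flow. Through order $N$ the curve is
\begin{equation}
\eta=\varphi(t,\xi)=\sum_{j=2}^N\varphi_j(t)\xi^j .
\end{equation}
Invariance means that $\cD(\eta-\varphi)=O(\xi^{N+1})$ on $\eta=\varphi$. Order by order, this equates $\dot\varphi_j+(j+1)\lambda\varphi_j$ to a polynomial in $\varphi_2,\dots,\varphi_{j-1}$ with bounded coefficients. Extend the pump to $t=-\infty$ and take the unique bounded solution. It is periodic during the pump, so the final values $\varphi_j(T)$ do not depend on the number of periods.

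We say that the protocol has \emph{order $N$} if $\varphi_2(T)=\dots=\varphi_N(T)=0$, and \emph{exact order $N$} if in addition $\varphi_{N+1}(T)\ne0$. Every such protocol has order one.

\emph{An explicit third-order protocol.} Hold the gap at $d\in(d_c,1)$, where the potential is inverted and $\lambda^2=d^{-3}-1$. The unstable curve has zero energy, so Eq.~\eqref{Wex} gives
\begin{equation}
p=\lambda y+b_2y^2+b_3y^3+\dots,\qquad b_2=-\frac1{2\lambda d^4},\qquad b_3=\frac1{2\lambda d^5}-\frac1{8\lambda^3d^8}.
\end{equation}
Since $b_2\neq0$, this pump alone has exact order one.

Now retract the sample for a time $\pi+\arctan\lambda$. The free rotation turns the curve into $p=B_2y^2+B_3y^3+\dots$, with
\begin{equation}
B_2=-b_2d^{9/2}=\frac{\sqrt d}{2\lambda},\qquad B_3=b_3d^6-2\lambda b_2^2d^9=-\frac1{8\lambda^3d^2}.
\end{equation}
Next move to the pull-in gap, where $-W'=-\frac32y^2+2y^3+\dots$. The curve evolves by $\partial_tp+p\,\partial_yp=-W'$, so $\dot B_2=-3/2$ and $\dot B_3=2-2B_2^2$. After a time $t_1=\sqrt d/(3\lambda)$, $B_2$ vanishes and
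\begin{equation}
B_3=-\frac1{8\lambda^3d^2}+\frac{2\sqrt d}{3\lambda}-\frac{d^{3/2}}{18\lambda^3}
=\frac{48(1-d^3)-9\sqrt d-4d^4}{72\lambda^3d^{5/2}} .
\end{equation}
Retract the sample at that moment. The numerator decreases strictly from $48$ to $-13$ on $(0,1)$, and its root is $d\approx0.914$. Provided $d_c$ lies below this root, the choice
\begin{equation}\label{explicit}
d\approx0.914,\qquad \pi+\arctan\lambda\approx3.65,\qquad t_1\approx0.57
\end{equation}
has order three. Every other $d\in(d_c,1)$ gives exact order two.

\emph{Cancellation to all orders.} The even anharmonic terms of the van der Waals potential all have the same sign, and moving the sample cannot reverse it. Nevertheless, every aberration can be removed. Let $G_N$ be the group of $N$-jets, that is, Taylor polynomials of degree $N$, of area-preserving maps that fix the origin.

\begin{theorem}\label{th:jets}
Let $I$ be any open interval of gaps above $\max(1,d_c)$. Every element of $G_N$ is the $N$-jet of the flow generated by some smooth $d(t)$ with values in $I$. Consequently, every pump has a tail of order $N$, for every $N$.
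\end{theorem}

\begin{proof}
Let $P_j$ be the homogeneous polynomials of degree $j$ in $\zeta$. The Lie algebra of $G_N$ is $P_2\oplus\dots\oplus P_{N+1}$ with the truncated Poisson bracket. Let $\cS_N\subset G_N$ be the semigroup of jets produced by piecewise constant gaps in $I$.

The functions $1,d^{-3},\dots,d^{-N-2}$ are linearly independent on $I$. By Eq.~\eqref{Wex}, the available Hamiltonians therefore span $p^2,y^2,y^3,\dots,y^{N+1}$. Repeated brackets of $y^j$ with $p^2$ span $P_j$, so the whole Lie algebra is generated. Krener's theorem~\cite{krener} then gives a sequence of gaps for which the map from the holding times to $G_N$ has full rank at some positive times. In particular, $\cS_N$ has nonempty interior.

We prove $\cS_N=G_N$ by induction. For $N=1$, each gap in $I$ generates a periodic linear flow. Hence $\cS_1$ is a subgroup with interior of the connected group $G_1=SL_2(\mathbb R)$, and equals it.

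Let $N\ge2$ and assume $\cS_{N-1}=G_{N-1}$. The kernel of $G_N\to G_{N-1}$ is the additive group $P_{N+1}$, on which a jet acts by conjugation through its linear part alone. By hypothesis, $\cS_N$ meets every coset of this kernel. It suffices to show that the additive semigroup $\Sigma=\cS_N\cap P_{N+1}$ is all of $P_{N+1}$. Multiplying an interior point of $\cS_N$ by an element of $\cS_N$ in the inverse coset shows that $\Sigma$ contains a ball, with center $g_0$ and radius $r_0$.

Suppose that a linear functional $\chi$ is nonnegative on $\Sigma$. We show that $\chi=0$.

For $N=2$, choose $s\in\cS_2$ with linear part $-1$, and $s'\in\cS_2$ in the inverse coset. For $g\in\Sigma$, the element $sg^ns'\in\Sigma$ equals $-ng$ plus a constant, because $g$ is cubic. Letting $n\to\infty$ gives $\chi(g)\le0$. Thus $\chi$ vanishes on a ball, and $\chi=0$.

For $N\ge3$, take $g_1\in P_3$ and $g_2\in P_N$. Choose $s_1,s_2,s_1',s_2'\in\cS_N$ that agree modulo the kernel with the time-one flows of $g_1,g_2,-g_1,-g_2$. The kernel commutes with all jets whose linear part is the identity. Hence
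\begin{equation}
s_1^n\,s_2^n\,(s_1')^n(s_2')^n=\pm n^2\{g_1,g_2\}+O(n)\in\Sigma ,
\end{equation}
with a sign fixed by convention. Letting $n\to\infty$, and repeating with $-g_1$, gives $\chi(\{g_1,g_2\})=0$. These brackets span a nonzero invariant subspace of the irreducible $SL_2$ module $P_{N+1}$. So again $\chi=0$.

It follows that the convex cone generated by $\Sigma$ is the whole space. Write $-g_0=\sum c_iu_i$ with $c_i\ge0$ and $u_i\in\Sigma$. Then $\Sigma$ contains the ball of radius $nr_0$ about $ng_0+\sum\lfloor nc_i\rfloor u_i$. These centers stay bounded as $n\to\infty$, so $\Sigma=P_{N+1}$. The induction is complete.

To obtain a smooth control, follow the full-rank sequence by a sequence that leads to the target jet. Varying the first holding times then parametrizes a small closed ball of jets about the target. Rounding the jumps perturbs this parametrization continuously, and uniformly little. By Brouwer's theorem the target is still attained.

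Finally, take as target the area-preserving shear $(\xi,\eta)\mapsto(\xi,\eta-\varphi(\xi))$, evaluated at the end of a pump period. It straightens the unstable curve through order $N$.
\end{proof}

Because the target is arbitrary, any prescribed ramps into $I$ and out to full retraction can be included in the tail and compensated.

\section{Quantum squeezing in the full potential}\label{sec:q}

Under a pump, the long axis of the state has size $\ell(t)=\sqrt h\,e^{\lambda t}$. The following two statements are our main results.

\begin{theorem}\label{th:order}
For a pump and tail of order $N$, and whenever $\ell(T)\le1$,
\begin{equation}\label{law}
V\le C\big[e^{-2\lambda T}+\Gamma+h^Ne^{2(N+1)\lambda T}\big].
\end{equation}
If the order is exactly $N$ and $\Gamma=0$, there is an $\ell_0>0$ such that the reverse inequality holds, with another constant, whenever $\ell(T)\le\ell_0$.
\end{theorem}

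\begin{theorem}\label{th:main}
Let $V_*(T)$ be the infimum of $V$ over all protocols of duration at most $T$. For every $\epsilon>0$, Eq.~\eqref{main} holds for all $T\ge0$, $0<h\le1$ and $0\le\Gamma\le1$.
\end{theorem}

Without heating, Eq.~\eqref{law} is smallest at $e^{-2\lambda T}\sim h^{N/(N+2)}$, where
\begin{equation}
V\le C\,h^{N/(N+2)}.
\end{equation}
The uncorrected inverted potential thus stalls at $h^{1/3}$, and exact order two stalls at $h^{1/2}$. The protocol of Eq.~\eqref{explicit} reaches $h^{3/5}$.

Theorem~\ref{th:main} fixes $V_*$ up to a constant factor whenever $e^{-2\lambda_*T}+\Gamma\ge h^{1-\epsilon}$. For $\Gamma\le h$ and $T=\ln(1/h)/(2\lambda_*)$, it gives $V_*=h^{1+o(1)}$.

\emph{Phase-space estimates.} We use the Weyl quantization $\hat b=\Op(b)$~\cite{zworski}. Since the force has bounded derivatives, the kernel of $\rho$ remains a Schwartz function, which justifies the differentiations below. Let $Q(\zeta)=\langle\zeta|\rho|\zeta\rangle/(2\pi h)$ be the Husimi probability density, and put
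\begin{equation}
R=(h+|\zeta|^2)^{1/2},\qquad M_m=\int R^mQ\,d\zeta .
\end{equation}
For an integer $m\ge0$, write $b\in O_m$ if $|\partial^\beta b|\le C_\beta h^{-|\beta|/2}R^m$ for all multi-indices $\beta$. We need three facts.

First, if $b_i\in O_{m_i}$, then
\begin{equation}\label{A}
|\langle\hat b_1\cdots\hat b_j\rangle|\le CM_{m_1+\dots+m_j}.
\end{equation}
Indeed, $\langle\zeta|\hat b|\zeta'\rangle$ is the integral of $b$ against a Gaussian of width $\sqrt h$ centered at $(\zeta+\zeta')/2$, times a plane wave of wave number $|\zeta-\zeta'|/h$. Integration by parts bounds it by $C_KR(\zeta)^m(1+|\zeta-\zeta'|/\sqrt h)^{-K}$ for every $K$. Bounds of this form are preserved under composition, with the exponents $m$ adding. Equation~\eqref{A} follows from $|\langle\zeta'|\rho|\zeta\rangle|\le\pi h[Q(\zeta)+Q(\zeta')]$.

Second, the Moyal formula gives the exact equation
\begin{equation}\label{B}
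\frac{d}{dt}\langle\hat A\rangle=\big\langle\Op\big(\cD A+\cM[A]+h\Gamma\,\partial_p^2A\big)\big\rangle ,
\end{equation}
where
\begin{equation}
\cM[A]=\frac{h^2}{2}\int dq\,\tilde u(q)\,e^{iq(d+y)}\int_{-1/2}^{1/2}ds\,\big(\tfrac12-|s|\big)^2\,\partial_p^3A(y,p+hqs)
\end{equation}
and $U'''(d)=\int\tilde u(q)e^{iqd}dq$. All derivatives of $U'''$ are integrable, so $\tilde u$ decays faster than any power. Therefore $\partial_p^3A\in O_m$ implies $\cM[A]\in h^2O_m$, uniformly in $d$.

Third, let $a(t,\zeta)$ be locally Lipschitz in $t$, with a locally Lipschitz gradient in $\zeta$. Suppose that $|\nabla^ja|\le CR^{m-j}$ for $j=0,1,2$ and some $m\ge2$. Then
\begin{equation}\label{Cc}
\frac d{dt}\int aQ\,d\zeta\le\int(\cD a)Q\,d\zeta+Ch\,(M_{m-2}+M_{m-1}).
\end{equation}
To see this, let $\cG$ be the Gaussian of variance $h/2$ in each coordinate, and set $A=a*\cG$. Then $\int aQ\,d\zeta=\langle\hat A\rangle$. We have $\nabla^2A\in O_{m-2}$ and $\partial_p^3A\in h^{-1/2}O_{m-2}$, so the last two terms of Eq.~\eqref{B} lie in $hO_{m-2}$. Moreover,
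\begin{equation}
\cD A-(\cD a)*\cG=\int\cG(\sigma)\,[X(\zeta)-X(\zeta+\sigma)]\cdot\nabla a(\zeta+\sigma)\,d\sigma .
\end{equation}
Expand the bracket to first order in $\sigma$. Since $\sigma\cG=-\frac h2\nabla\cG$, the linear term equals $-\frac h2\sum_{ij}\partial_jX_i\,\partial_i\partial_jA\in hO_{m-2}$. The remainder is quadratic in $\sigma$, with smooth coefficients whose derivatives are bounded. It lies in $hO_{m-1}$, as one sees by integrating over $\zeta+\sigma$ so that no further derivative falls on $a$. Equation~\eqref{A} now gives Eq.~\eqref{Cc}.

\emph{Size of the state.} Suppose that $a_m$ is admissible in Eq.~\eqref{Cc}, is comparable to $|\zeta|^m$, and satisfies $\cD a_m\le m\lambda a_m$. Put $g_m=e^{-m\lambda t}\int a_mQ\,d\zeta$, so that $g_m(0)\le Ch^{m/2}$.

For $m=2$, the inequality $M_1\le M_2^{1/2}$ and Eq.~\eqref{Cc} give $\dot g_2\le Che^{-\lambda t}(1+g_2)$. Hence $g_2\le Ch$, and $M_2\le C\ell^2$. For $m\ge3$, induction gives $\dot g_m\le Ch^{m/2}e^{-\lambda t}$. If such functions exist for every $m\ge2$, we conclude that
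\begin{equation}\label{mom}
M_m(t)\le C_m\,\ell(t)^m\qquad\text{for all } m .
\end{equation}

They exist for any pump and tail. By Eq.~\eqref{floq}, $r=(\xi^2+\eta^2)^{1/2}$ obeys $\cD r\le\lambda r+C_1r^2$. With $B=2C_1/\lambda$, set
\begin{equation}
\psi=\frac r{1+Br},\qquad a_m=\psi^m+\delta\,(|\zeta|-1)_+^m .
\end{equation}
Then $\cD\psi\le\lambda\psi\,(1+Br/2)/(1+Br)$, which is strictly below $\lambda\psi$ for $r>0$. Equation~\eqref{sector} gives $\cD|\zeta|\le F$, so the second term of $a_m$ satisfies the required inequality outside the annulus $1\le|\zeta|\le1+F/\lambda$. On that annulus, the margin in the first term absorbs it if $\delta>0$ is small enough.

\begin{proof}[Proof of Theorem~\ref{th:order}]
We follow the distance from the unstable curve, $E=\eta-\varphi(t,\xi)$. In the coordinates $(\xi,E)$, the Taylor polynomial of degree $N$ of $\cD E$ contains no pure power of $\xi$, by the construction of $\varphi$. Therefore
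\begin{equation}
\cD E=(-\lambda+g)E+b ,
\end{equation}
where $g$ is a polynomial with $g(0)=0$, and $b=O(|\zeta|^{N+1})$ near the origin. All derivatives of $b$ grow at most like a fixed power of $|\zeta|$. Cutting off near the origin gives $b\in O_{N+1}+O_K$ and $g,E\in O_1+O_K$, for some $K\ge N+1$.

Let $\|Z\|_\rho=\langle Z^\dagger Z\rangle^{1/2}$ and $\hat E'=\partial_t\hat E+(i/h)[H,\hat E]=\Op(\cD E+\cM[E])$. The difference $\Op(gE)-\hat g\hat E$ is $h$ times a polynomial with bounded coefficients. Since $\ell\le1$, Eqs.~\eqref{A} and \eqref{mom} give
\begin{equation}
\|\hat E'+\lambda\hat E-\hat g\hat E\|_\rho\le C(\ell^{N+1}+h).
\end{equation}
For real $u$ and $j=2N-1$ we have $u^2\le\ell+\ell^{1-j}u^{2j}$. A nonnegative polynomial in one variable is a sum of squares, so the same inequality holds for $\hat g$. Thus
\begin{equation}
\|\hat g\hat E\|_\rho\le\ell^{1/2}\|\hat E\|_\rho+\ell^{1-N}\|\hat g^{\,2N-1}\hat E\|_\rho\le\ell^{1/2}\|\hat E\|_\rho+C\ell^{N+1}.
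\end{equation}
Diffusion contributes at most $Ch\Gamma$ to $d\langle\hat E^2\rangle/dt$, and the remaining contribution is $2\operatorname{Re}\langle\hat E\hat E'\rangle$. The quantity $S=(\langle\hat E^2\rangle+h\Gamma+h^2)^{1/2}$ therefore obeys
\begin{equation}
\dot S\le(-\lambda+\ell^{1/2})S+C\big(\ell^{N+1}+h+\sqrt{h\Gamma}\big).
\end{equation}
We have $S(0)\le C\sqrt h$ and $\int_0^T\ell^{1/2}dt\le2/\lambda$. Integrating, and using $h\le h/\ell=\sqrt h\,e^{-\lambda T}$, we obtain
\begin{equation}\label{Ebound}
\|\hat E\|_\rho\le C\big(h/\ell+\ell^{N+1}+\sqrt{h\Gamma}\big)\qquad\text{at } t=T .
\end{equation}
So far the values $\varphi_j(T)$ were arbitrary. For a protocol of order $N$, $E(T)=\eta$ is a fixed nonzero multiple of a quadrature, and Eq.~\eqref{law} follows.

Now let the order be exactly $N$, with $\Gamma=0$. Equation~\eqref{Ebound} at order $N+1$ gives
\begin{equation}
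\|\hat\eta-\varphi_{N+1}(T)\hat\xi^{N+1}\|_\rho\le C(h/\ell+\ell^{N+2}).
\end{equation}
Since $f_1\in O_2$ and $h^2\le\ell^4$, Eq.~\eqref{B} gives $d\langle\hat\xi^j\rangle/dt=j\lambda\langle\hat\xi^j\rangle+O(\ell^{j+1})$. Each moment of $\hat\xi/\ell$ is therefore within $O(\ell)$ of that of a fixed nondegenerate Gaussian. For small $\ell$, the covariance matrix of $\hat\xi/\ell$ and $(\hat\xi/\ell)^{N+1}$ is then uniformly positive definite.

Every quadrature has the form $\beta_1\hat\eta+\beta_2\hat\xi$ with $c\le|\beta_1|+|\beta_2|\le C$. Its standard deviation is at least
\begin{equation}
c\big(|\beta_1|\ell^{N+1}+|\beta_2|\ell\big)-C\big(h/\ell+\ell^{N+2}\big)\ge c'\ell^{N+1}-Ch/\ell
\end{equation}
for $\ell\le\ell_0$. It is also at least $ch/\ell$, by the uncertainty relation and $M_2\le C\ell^2$. The two bounds together show that it is at least $c''(h/\ell+\ell^{N+1})$, which is the reverse of Eq.~\eqref{law}.
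\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Upper bound.} Choose $N$ with $N/(N+2)\ge1-\epsilon$. Use the pump of exponent $\lambda_*$ and a tail of order $N$ from Theorem~\ref{th:jets}. Define $T_h$ by $e^{-2\lambda_*T_h}=h^{N/(N+2)}$. Run as many periods as fit, together with the tail, within $\min(T,T_h)$. Then $\ell\le1$, and the last term of Eq.~\eqref{law} is at most the first. This gives the upper bound. If the tail itself does not fit, then $\min(T,T_h)$ is bounded and the initial state already satisfies the bound.

For the lower bound we treat the three terms separately, for an arbitrary protocol of duration $t\le T$.

\emph{Rate and size.} The uncertainty relation gives $V\ge h/(2\langle y^2+p^2\rangle)$. By Eq.~\eqref{barab}, the function $a_2=v^2$ satisfies $\cD a_2\le2\lambda_*a_2$ for every protocol. The case $m=2$ above then gives $\langle y^2+p^2\rangle\le M_2\le Che^{2\lambda_*t}$, so $V\ge ce^{-2\lambda_*T}$.

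Equations~\eqref{master} and \eqref{sector} also give
\begin{equation}
\frac d{dt}\langle y^2+p^2\rangle\le2F\langle y^2+p^2\rangle^{1/2}+2h\Gamma .
\end{equation}
Hence $\langle y^2+p^2\rangle\le C(1+t)^2$, and $V\ge ch/(1+T)^2$.

\emph{Heating.} Let $\Gamma>0$. The state may be far from Gaussian, so we use the Wigner--Yanase information~\cite{wy}
\begin{equation}
J(Z)=\frac4{h^2}\big\|[Z,\sqrt\rho]\big\|_2^2\le\frac{8\Var Z}{h^2},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For conjugate quadratures $Z$ and $Z'$,
\begin{equation}\label{CR}
h=\big|\operatorname{Tr}(Z'-\langle Z'\rangle)[Z,\rho]\big|\le2(\Var Z')^{1/2}\big\|[Z,\sqrt\rho]\big\|_2 ,
\end{equation}
so $\Var Z'\ge1/J(Z)$. We shall bound $\Phi=J(y)+J(y-p)$.

Under the Hamiltonian part of the evolution, work in the Heisenberg picture. Let $Y$, $Y_1$ and $Y_2$ be $2/h$ times the commutators of $y$, $y-p$ and $W'(y)$ with $\sqrt\rho$. In the position representation, the kernel of $Y_2$ is that of $Y$ times a difference quotient of $W'$. Hence $\|Y_2\|_2\le L\|Y\|_2$. From $\dot Y=Y-Y_1$ and $\dot Y_1=Y-Y_1+Y_2$ we obtain
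\begin{equation}\label{ham}
\dot\Phi\le2\|Y\|_2^2-2\|Y_1\|_2^2+2L\|Y\|_2\|Y_1\|_2\le-\Phi+(3+L^2)J(y).
\end{equation}

Diffusion for a time $\delta t$ is a Gaussian momentum kick of variance $s=2h\Gamma\,\delta t$. The affinity $\operatorname{Tr}\sqrt\rho\sqrt{\rho'}$ never decreases under a quantum channel~\cite{lieb}. Between a state and its displacement by a small amount $u$ generated by $Z$, it equals $1-J(Z)u^2/8+o(u^2)$. The kick commutes with displacements, so it cannot increase $J(y-p)$.

A momentum shift $u$ of the output can be produced by shifting the input by $(1-\theta)u$ and the mean kick by $\theta u$. The same monotonicity therefore gives
\begin{equation}\label{stam}
J_{\rm after}(y)\le\min_\theta\Big[(1-\theta)^2J(y)+\frac{\theta^2}{s}\Big]=\frac{J(y)}{1+sJ(y)} .
\end{equation}

Now alternate the two evolutions with step $\delta t$. At fixed $h$ and $T$, Eq.~\eqref{ham} keeps $\Phi$ bounded uniformly in $\delta t$. Up to $O(\delta t^2)$, one step increases $\Phi$ by at most
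\begin{equation}
\delta t\big[-\Phi+(3+L^2)J(y)-2h\Gamma J(y)^2\big]\le\delta t\Big[-\Phi+\frac{(3+L^2)^2}{8h\Gamma}\Big].
\end{equation}
As $\delta t\to0$, the product converges in trace norm to the solution of Eq.~\eqref{master}. Then $\sqrt\rho$ converges in Hilbert--Schmidt norm, so $J$ is lower semicontinuous in this limit. Consequently,
\begin{equation}
\Phi(t)\le\max\Big\{\Phi(0),\frac{(3+L^2)^2}{8h\Gamma}\Big\},\qquad \Phi(0)\le C/h .
\end{equation}
For a quadrature $Z=y\cos\theta+p\sin\theta$, the Cauchy--Schwarz inequality gives $J(Z)\le3\Phi$. Equation~\eqref{CR} then yields $V\ge2/(3h\Phi)\ge c\Gamma$.
\end{proof}

\emph{Sensitivity.} Once the sample is retracted, the squeezed quadrature rotates freely and can be read by a pulsed cavity measurement~\cite{vanner}. An ideal quadrature measurement resolves a suitably timed impulse of size $(hV/2)^{1/2}$. For $\Gamma\le h$, our protocols bring this to $C_\epsilon(\hbar/d_p)h^{-\epsilon/2}$ in physical units.

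The quantum Fisher information for a displacement generated by $Z$ is at most $4\Var Z/h^2$, and also at most $J(Z)$. These are the quantities bounded in the proof. The lower bound in Eq.~\eqref{main} therefore limits every other measurement of a small impulse applied to the final state.

Theorem~\ref{th:order} also applies to smooth pumps that stay outside contact. At the optimal time $\ell\sim h^{1/(N+2)}$, and Eq.~\eqref{mom} then makes the probability of contact at any given time smaller than every power of $h$.

For orientation, take the $30$~ng beam of Ref.~\cite{ps}, with $\alpha=1.7\times10^{-29}$~J\,m and $\omega_1=5\times10^5$~s$^{-1}$. Then $d_p\approx0.26$~nm and $h\approx4\times10^{-10}$. The scales $h^{1/3}$, $h^{1/2}$, $h^{3/5}$ and $h$ correspond to $31$, $47$, $56$ and $94$~dB. These figures omit the prefactors and are not performance predictions.

At $10$~mK, the heating rate is $\Gamma\approx2.6\times10^3$ divided by the quality factor. For the quality factor $10^4$ considered in Ref.~\cite{ps}, heating is the limiting term. It falls below $h^{1/3}$, where correction becomes useful, for quality factors above about $4\times10^6$. Soft-clamped resonators exceed $10^8$~\cite{tsaturyan}.

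\emph{Relation to earlier work.} In the harmonic approximation, the single approach of Ref.~\cite{ps}, or its electrostatic analogue~\cite{ps16}, gives $V=(\Omega/\omega_1)^2$ after a quarter period. The variance thus falls only as $T^{-2}$. Exponential squeezing by repeated frequency jumps is due to Janszky and Adam~\cite{janszky}, and its optimal control for harmonic oscillators is well studied~\cite{galve,salamon}. Inverted potentials were proposed in Ref.~\cite{romero} and used in Ref.~\cite{kremer}. A variance floor proportional to $\Gamma$ was computed for harmonic jump sequences in Ref.~\cite{marocco}. Theorem~\ref{th:main} shows that the harmonic rate and floor can be attained in the anharmonic potential, almost down to $V\sim h$. It also shows that no non-Gaussian evolution improves on them by more than a constant.

Bending of a squeezed distribution is a familiar limitation in spin squeezing~\cite{kitagawa}, and order-by-order correction of aberrations is classical in beam optics~\cite{wan}. The closest mechanical proposal known to us is that of Neeraj \emph{et al.}~\cite{neeraj}. They combine attractive and repulsive kicks in delta-kick cooling, and find gains of $2.5$ and $3.2$ with two and three pulses. Theorem~\ref{th:jets} uses one attractive force and gives exact cancellation at every order. Approximate controllability of weakly anharmonic oscillators, with numerically optimized pulses, is discussed by Grochowski and Romero-Isart~\cite{grochowski}. Controllability alone gives no bound on the duration as $h\to0$. Our tail is independent of $h$, which is why the total time is logarithmic.

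The commutator step in Theorem~\ref{th:jets} follows ideas from control on nilpotent groups~\cite{hhl}. Equation~\eqref{stam} is obtained by the data-processing argument of K\"onig and Smith~\cite{ks}. The choice of $\Phi$ is modeled on hypocoercivity~\cite{villani}.

\section{Conclusions and outlook}\label{sec:conc}

We have replaced the harmonic squeezing formula of QAFM by a two-sided bound for the full van der Waals potential. Motion of the sample alone removes the anharmonic ceiling to any order. It gives a variance $h^{1-\epsilon}$ at the optimal exponential rate, unless heating intervenes first. A three-step protocol already improves the exponent from $1/3$ to $3/5$.

The results concern one mechanical mode with momentum diffusion, and they require control of the gap on the time scale of the mechanical period. Beyond third order we prove that the correcting motion exists, but do not estimate its duration or the constant $C_\epsilon$. It remains open whether $V=O(h)$ can be reached in logarithmic time. Higher flexural modes and tolerance to control errors are natural next questions. The proof of Theorem~\ref{th:jets} uses only the linear independence of the Taylor coefficients as functions of the gap and the stability of those gaps. It therefore applies equally to power-law Casimir and electrostatic forces.

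\end{document}
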